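# Tight Oracle Prices and Cycle Scheduling in Combinatorial Semi-Bandits

Claude

*Autonomous unpublished manuscript*

## Abstract

Instance-optimal exploration in a combinatorial semi-bandit is governed by a Graves–Lai program with one constraint per action. We ask whether its value can be attained efficiently whenever linear optimization over the actions is efficient. For independent Gaussian rewards and actions of size at most $m$, we show that the best factor achievable with polynomially many calls to a linear optimization oracle is $\Theta(\sqrt m)$, both for regret and for best-action identification. More precisely, with $d$ items, $d^{O(r)}$ calls give a factor $O(\sqrt{m/r})$, and a sufficiently small constant multiple of this factor can require $d^{\Omega(r)}$ calls. Approximating the Graves–Lai constant within $m^{1/2-\eta}$ is NP-hard on explicit action sets with polynomial-time linear optimization. We further show that the loss disappears for bipartite matchings and all matroid intersections. There the constraints reduce to closed walks in an exchange graph, which yields a deterministic fully polynomial approximation scheme and polynomial-time policies with the exact asymptotic constants.

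## 1 INTRODUCTION

A learner repeatedly selects a feasible set of at most $m$ out of $d$ items and observes a noisy reward for each selected item. The feasible sets may be assignments, routes or spanning trees. There are usually exponentially many, and the learner reaches them through an algorithm that maximizes linear functions. The best asymptotic regret is $C(\theta)\log T$, where $C(\theta)$ is the value of the Graves–Lai program. Cuvelier et al. (2021) single out the efficient solution of this program as a central question for the model. They solve it given a stronger, budgeted optimization oracle, and they lose a fixed factor on matchings and matroid intersections.

Our main question is: *how close to the instance-optimal rate can a learner get by linear optimization alone?* We start from an idea of Xu et al. (2026) for serial-dictatorship markets. They replace the action-level information constraints by quotas for elementary deviations, and then treat the cheapest way to serve those quotas as a separate linear program over marginals. The second step works for every action set with a linear oracle. The whole difficulty is therefore in the first step, and we determine how far it can be carried out.

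**Contributions.** We prove three groups of results.

1. **A $\sqrt m$ upper bound for every action set.** Two oracle calls per item check all information constraints up to a factor $\sqrt m$ (Proposition 4.2). This gives a policy with regret $\sqrt m\,C(\theta)\log T$ plus a polynomial lower-order term (Theorem 5.1).

2. **A matching lower bound.** No learner with polynomially many oracle calls and polynomial lower-order terms achieves a factor $o(\sqrt m)$, for regret or for identification (Theorem 5.3, Corollary 5.4). For computing $C(\theta)$, nearly the same gap holds without oracles unless $\mathrm P=\mathrm{NP}$ (Theorem 5.5).

3. **Exact constants for matroid intersections.** The information constraints extend to every integer point of a cone (Lemma 4.1), so cycles may be replaced by closed walks. This gives an approximation scheme and asymptotically optimal polynomial-time policies for every structure listed by Cuvelier et al. (Corollary 4.5, Theorem 5.1).

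## 2 RELATED WORK

**Graves–Lai optimization.** The regret lower bound is due to Graves and Lai (1997) and Combes et al. (2015). The closest work is Cuvelier et al. (2021), who also pass to marginals. Their method assumes budgeted linear maximization and a compact description of the action polytope, and it is pseudo-polynomial in $\theta$. Talebi and Proutière (2016) attain the exact constant for a single matroid.

For bipartite matchings, a pseudo-polynomial budgeted oracle can be built from exact matching. That problem has a randomized algorithm (Mulmuley et al., 1987), and Du (2026) announces a deterministic one. For general matroids, budgeted optimization has no fully polynomial approximation scheme (Doron-Arad et al., 2024). Our scheme needs no budgeted oracle and is polynomial in the bit length of $\theta$.

**Best-action identification.** Chen et al. (2017) approximate a related convex program within a constant factor, using the ellipsoid method and an exact-weight oracle. Jourdan et al. (2021) give asymptotically optimal algorithms and leave open the efficient computation of the most confusing alternative. Katz-Samuels et al. (2020) and Wagenmaker et al. (2021) use only a linear oracle, with guarantees in terms of Gaussian widths.

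Tzeng et al. (2023) state that an algorithm based on a linear oracle runs in polynomial time, is instance-optimal at high confidence, and has polynomial sample complexity at moderate confidence. Read as Definition 3.1 with constant $\rho$ on arbitrary action sets, this guarantee is incompatible with Corollary 5.4. The conflict persists when all actions have equal size (Remark D.2). Theorem 5.1 proves a guarantee of that kind for matroid intersections.

**Borrowed techniques.** Our policy follows the estimate–solve–track design of Xu et al. (2026), including its epoch lengths, mass cap and replay. Related designs appear in Combes et al. (2017) and Dong and Ma (2023). Our fallback is the index policy of Kveton et al. (2015) with rare updates, as in Kim et al. (2025). Guessing heavy items before a Lagrangian step is standard in budgeted optimization (Ravi and Goemans, 1996; Berger et al., 2011), as is dynamic programming on rounded weights (Hassin, 1992). The NP-hardness proof uses the codes of Parvaresh and Vardy (2005), analyzed as in Guruswami et al. (2009).

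## 3 MODEL

The action set $\mathcal X$ contains at least two subsets of $[d]$, each of size at most $m\le d$, and every item belongs to some action. Playing $x$ reveals independent rewards $\mathcal N(\theta_i,1)$ for $i\in x$. For a vector $c$, write $c(S)=\sum_{i\in S}c_i$. The gap of $x$ is $\Delta_x=\max_{x'}\theta(x')-\theta(x)$. The smallest positive gap is $\Delta_{\min}$ and the largest is $\Delta_{\max}$. Let $\Theta$ be the set of $\theta$ with a unique optimal action $x^\star$.

The regret is $R(T;\theta)=\mathbb E\sum_{t\le T}\Delta_{x_t}$. A policy is *uniformly good* if its regret is $o(T^b)$ for all $b>0$ and all $\theta\in\mathbb R^d$. An identification algorithm is *$\delta$-correct* if, on every $\theta\in\Theta$, it stops at an almost surely finite time $\tau$ and outputs $x^\star$ with probability at least $1-\delta$.

**The two programs.** Fix $\theta\in\Theta$ and put $S_x=x\triangle x^\star$. A *schedule* $\alpha\in\mathbb R_+^{\mathcal X}$ has marginals $z_i(\alpha)=\sum_{x\ni i}\alpha_x$. Consider

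$$
\min_{\alpha\ge0}\ \sum_x\alpha_x\kappa_x
\quad\text{s.t.}\quad
\sum_{i\in S_x\cap I}\frac{2}{z_i(\alpha)}\le\Delta_x^2\quad\forall x\ne x^\star. \tag{1}
$$

- For *regret*, take $\kappa_x=\Delta_x$, $I=[d]\setminus x^\star$ and $\bar m=m$. The value is $C(\theta)$.
- For *identification*, take $\kappa_x=1$, $I=\bigcup_xS_x$ and $\bar m=2m$. The value is $C^{\rm id}(\theta)$.

In both cases $|S_x\cap I|\le\bar m$. Uniformly good policies satisfy $\liminf R(T;\theta)/\log T\ge C(\theta)$ (Cuvelier et al., 2021, Theorem 1, rescaled to unit variance). Likewise, $\delta$-correct algorithms satisfy $\liminf_{\delta\to0}\mathbb E\tau/\log(1/\delta)\ge C^{\rm id}(\theta)$ (Garivier and Kaufmann, 2016; Jourdan et al., 2021).

**Oracle access.** The learner receives $d$, $m$ and an oracle that maps $c\in\mathbb Q^d$ to some maximizer of $c(x)$ over $\mathcal X$. It must play only members of $\mathcal X$ and must work with every valid oracle.

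By adding large weights, one call optimizes over the actions with prescribed coordinates or shows that none exists. Hence $d$ calls give covering actions $x^{(i)}\ni i$. Also, $d+1$ calls give the margin $\gamma(\theta)$ between the best and second-best actions, which is zero in case of a tie.

**Definition 3.1 (Efficiently competitive).** Let $H=2+d+\|\theta\|_\infty+1/\Delta_{\min}$ and $\rho=\rho(m)\ge1$. A policy is *efficiently $\rho$-competitive* if there are a polynomial $P$ and $b<1$ such that, for every action set, every $\theta\in\Theta$ and every $T\ge3$,

$$
R(T;\theta)\le\rho\,C(\theta)\log T+P(H)(\log T)^b,
$$

and it makes at most $P(H+\log T)$ expected oracle calls in $T$ rounds. For $\delta$-correct algorithms with $\delta\le1/3$, replace $R$, $C$ and $T$ by $\mathbb E\tau$, $C^{\rm id}$ and $1/\delta$, and count calls until stopping.

We count calls in total because a per-round bound imposes nothing in the limit: one call per round lists all of $\mathcal X$ within $2^d$ rounds.

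## 4 Information Requirements and Scheduling Geometry

### 4.1 Integer Information Requirements

Fix $\theta\in\Theta$. Put $g_i=\theta_i$ for $i\in x^\star$ and $g_i=-\theta_i$ otherwise, so that $\Delta_x=g(S_x)$. Put $a_i=2/z_i$ on $I$ and $a_i=0$ elsewhere. The constraints of (1) then read

$$
a(S_x)\le g(S_x)^2\qquad\forall x\neq x^\star. \tag{2}
$$

In the markets of Xu et al. (2026), one quota per item describes these constraints exactly. In general such quotas lose a factor $m$, as the two perfect matchings of a $2m$-cycle show (Chen et al., 2017). The following lemma provides a substitute. Let $\mathcal K$ be the convex cone generated by the vectors $\mathbf 1_{S_x}$. Note that $g\cdot y\ge0$ on $\mathcal K$.

**Lemma 4.1 (Integer-cone reduction).** *A vector $a\ge0$ satisfies (2) if and only if $a\cdot y\le(g\cdot y)^2$ for every $y\in\mathcal K\cap\mathbb Z^d$.*

*Proof.* Sufficiency is immediate. For necessity, assume $a\cdot y>0$ and write $y=\sum_x\mu_x\mathbf 1_{S_x}$, summing only over terms with $\mu_x>0$. Each such $S_x$ lies in the support of $y$, and the nonzero entries of $y$ are at least one. Hence $a(S_x)\le a\cdot y$, and

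$$
g\cdot y=\sum_x\mu_xg(S_x)\ge\sum_x\mu_x\sqrt{a(S_x)}\ge\frac{\sum_x\mu_xa(S_x)}{\sqrt{a\cdot y}}=\sqrt{a\cdot y}.\qquad\square
$$

A *$\rho$-separator* takes a rational $a\ge0$ supported on $I$. It either returns $y\in\mathcal K\cap\mathbb Z^d$ with $a\cdot y>(g\cdot y)^2$, or correctly declares that $a(S_x)\le\rho\Delta_x^2$ for all $x\ne x^\star$.

### 4.2 Separation by Heavy Items and by Closed Walks

**Proposition 4.2 (Separation with a linear oracle).** *For every integer $r\ge1$ and rational $\rho\ge\max\{1,\sqrt{\bar m/r}\}$, there is a $\rho$-separator using at most $2d^r$ oracle calls.*

*Proof.* Order $I$ by decreasing $a_i$. Actions with $S_x\cap I=\emptyset$ satisfy (2). For any other action, call the first $\min\{r,|S_x\cap I|\}$ items of $S_x\cap I$ its *head*. There are at most $d^r$ possible heads.

Having head $J$ is a condition that fixes coordinates. The action differs from $x^\star$ on $J$. It agrees with $x^\star$ on the items of $I\setminus J$ that precede the last item of $J$, and on all of $I\setminus J$ if $|J|<r$. Every action with head $J$ satisfies

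$$
a(J)\le a(S_x)\le\rho^2a(J).
$$

Among these actions, if there are any, find $x_1$ minimizing $\Delta_x$ and put $B=\Delta_{x_1}$. Then find $x_2$ maximizing $a(S_x)-\rho B\Delta_x$. If either action violates (2), return its vector $\mathbf 1_{S_x}$. Otherwise

$$
a(S_{x_2})\le\rho^2a(S_{x_1})\le\rho^2B^2
\qquad\text{and}\qquad
a(S_{x_2})\le\Delta_{x_2}^2 .
$$

The geometric mean of these bounds gives $a(S_{x_2})\le\rho B\Delta_{x_2}$. By the choice of $x_2$, every action with head $J$ satisfies $a(S_x)\le\rho B\Delta_x\le\rho\Delta_x^2$. $\square$

Call $\mathcal X$ a *matroid-intersection family* if

$$
\mathcal X=\{B\cap[d]:B\text{ is a common base of }M_1\text{ and }M_2\},
$$

where $M_1,M_2$ are matroids on a set $V\supseteq[d]$ of polynomial size, given by independence oracles. Weighted matroid intersection implements the linear oracle in polynomial time.

This class includes spanning trees, arborescences and bipartite perfect matchings. It includes common independent sets, and hence all bipartite matchings: add $d$ free elements to both matroids and truncate to rank $d$. It includes source–destination paths in acyclic digraphs, by the usual node-splitting reduction to perfect matchings.

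**Proposition 4.3 (Separation by closed walks).** *For a matroid-intersection family and $\varepsilon\in(0,1)$, there is a deterministic $(1-\varepsilon)^{-1}$-separator with running time polynomial in the input length and $1/\varepsilon$.*

*Proof sketch* (Appendix B.1). Each $S_x$ splits into cycles of the exchange graph, and constraints for the cycles imply the constraint for their union. Lemma 4.1 makes the constraint of every closed walk valid, even if the walk describes no action. A dynamic program searches the closed walks.

### 4.3 Marginal Scheduling

**Theorem 4.4 (From separation to schedules).** *Given rational $\theta\in\Theta$, $\varepsilon\in(0,1]$ and a $\rho$-separator, one can compute a feasible schedule for (1) that uses at most $d$ actions and costs at most $(1+\varepsilon)\rho$ times the optimum. The running time, counting separator and oracle calls as single steps, is polynomial in the input length and $1/\varepsilon$.*

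The proof (Appendix B.2) searches over marginals by the ellipsoid method. Each candidate is priced by a covering linear program, whose dual is separated by one oracle call. We call a routine with the guarantee of Theorem 4.4 a *$\rho$-solver*. Propositions 4.2 and 4.3 give the following.

**Corollary 4.5.** *(i) Every action set has a $\rho$-solver for each rational $\rho\ge\max\{1,\sqrt{\bar m/r}\}$, using $d^r$ times polynomially many oracle calls. (ii) Every matroid-intersection family has a deterministic polynomial-time $1$-solver. Thus both programs (1) admit a fully polynomial approximation scheme on these families.*

## 5 Attainability and the Price of the Oracle

### 5.1 Attaining the Computed Schedule

**Theorem 5.1 (Achievability).** *Let a $\rho$-solver be given, with $1\le\rho\le2m$.*

*(i) There is an anytime, uniformly good policy such that, for all $\theta\in\Theta$ and $T\ge3$,*
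$$R(T;\theta)\le\rho\,C(\theta)\log T+\operatorname{poly}(H)(\log T)^{23/24}.$$
*In $T$ rounds it makes $\operatorname{poly}(d,\log T)$ solver and oracle calls. The solver inputs have length and inverse accuracy $\operatorname{poly}(d,\log T)$.*

*(ii) For $\delta\le1/3$, there is a $\delta$-correct algorithm with*
$$\mathbb E\tau\le\rho\,C^{\rm id}(\theta)\log(1/\delta)+\operatorname{poly}(H)(\log(1/\delta))^{23/24}$$
*and $\operatorname{poly}(H,\log(1/\delta))$ expected solver and oracle calls.*

On matroid-intersection families we may take $\rho=1$, so both asymptotic lower bounds are attained in polynomial time. No uniqueness of the optimal schedule is required.

The policy and proof are in Appendix C. Its certificate only checks that recent estimates agree with each other. It never calls the approximate separator, which would cost a second factor $\rho$.

### 5.2 A Planted Family

**Example 5.2.** Fix integers $r\ge1$ and $L\ge2$. Put $s=rL$ and $m=rL^2$, and let $n\ge m^4$ be a multiple of $m$. The items are $0,1,\dots,n$, with means

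$$
\theta_0=1,\qquad\theta_i=-1/s\quad(i\in[n]).
$$

The action set $\mathcal X_0$ consists of $\{0\}$ and all subsets of $[n]$ of size $r$ or $m$. For a family $\mathcal P$ of $s$-subsets of $[n]$, put $\mathcal X_{\mathcal P}=\mathcal X_0\cup\mathcal P$. For an $s$-set $S$, write $\mathcal X_S=\mathcal X_{\{S\}}$, and let $\lambda^S$ equal $2/s$ on $S$ and agree with $\theta$ elsewhere.

In $\mathcal X_0$, marginals of order $r$ suffice. A planted set demands marginals of order $s=r\sqrt{m/r}$. Yet in almost every direction, a random planted set is beaten by an $r$-set or an $m$-set, so the oracle need not reveal it.

**Theorem 5.3 (Oracle lower bounds).** *In Example 5.2, put $Q=\frac12n^{(r+1)/2}$.*

*(i) Let $\rho<L/6$. A randomized algorithm that, on every action set, outputs a number in $[C(\theta),\rho C(\theta)]$ with probability at least $2/3$ needs more than $\frac14n^{(r-1)/2}$ calls in the worst case.*

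*(ii) Let $T\ge256$. Suppose a policy makes at most $Q$ expected calls in $T$ rounds on $(\mathcal X_0,\theta)$ and has regret at most $\sqrt T$ on every $(\mathcal X_S,\lambda^S)$. Then on $\mathcal X_0$,*
$$R(T;\theta)\ge\frac n{36}\log T\ge\frac{L}{108}\,C(\theta)\log T.$$

*(iii) Let $\delta\le1/16$. Suppose an algorithm is $\delta$-correct on every action set and makes at most $Q$ expected calls on $(\mathcal X_0,\theta)$. Then on that instance,*
$$\mathbb E\tau\ge\frac{n}{24L}\log\frac1\delta\ge\frac L{192}\,C^{\rm id}(\theta)\log\frac1\delta .$$

Since $L=\sqrt{m/r}$, these bounds match Corollary 4.5(i) up to constants in the factor and in the exponent of $d$. The proof is in Appendix D.2.

### 5.3 The Exact Price

**Corollary 5.4 (Price of a linear oracle).** *For regret and for identification, an efficiently $\rho$-competitive learner exists if and only if $\inf_m\rho(m)/\sqrt m>0$.*

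The obstruction persists when the optimization algorithm is given explicitly.

**Theorem 5.5 (NP-hardness).** *For each $\eta>0$, there is a class of succinctly described action sets, with $d$ polynomial in $m$, on which linear maximization takes deterministic polynomial time but approximating $C(\theta)$ within $m^{1/2-\eta}$ is NP-hard.*

The proofs are in Appendices D.3 and D.4.

## 6 CONCLUSION

A linear oracle can schedule any prescribed exploration marginals at minimum cost, but it can determine the required marginals only up to a factor of order $\sqrt m$. Matroid intersections avoid this loss because their information constraints are described by closed walks in a graph of polynomial size.

**Limitations.** We assume independent Gaussian rewards of known variance, and the asymptotic constants are attained at instances with a unique optimal action. The polynomial lower-order terms are very large, so the policy is a proof of achievability and we report no experiments. The hard action sets are designed for the lower bound. We do not determine the price for other particular structures, such as matchings in non-bipartite graphs.

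## References

- A. Berger, V. Bonifaci, F. Grandoni, G. Schäfer (2011). Budgeted matching and budgeted matroid intersection via the gasoline puzzle. *Mathematical Programming*.
- E. Berlekamp (1970). Factoring polynomials over large finite fields. *Mathematics of Computation*.
- L. Chen, A. Gupta, J. Li, M. Qiao, R. Wang (2017). Nearly optimal sampling algorithms for combinatorial pure exploration. *COLT*.
- R. Combes, S. Magureanu, A. Proutière (2017). Minimal exploration in structured stochastic bandits. *NIPS*.
- R. Combes, M. S. Talebi, A. Proutière, M. Lelarge (2015). Combinatorial bandits revisited. *NIPS*.
- T. Cuvelier, R. Combes, E. Gourdin (2021). Asymptotically optimal strategies for combinatorial semi-bandits in polynomial time. *ALT*.
- K. Dong, T. Ma (2023). Asymptotic instance-optimal algorithms for interactive decision making. *ICLR*.
- I. Doron-Arad, A. Kulik, H. Shachnai (2024). Lower bounds for matroid optimization problems with a linear constraint. *ICALP*.
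- Y. Du (2026). Bipartite exact matching in P. arXiv:2604.01571.
- A. Garivier, E. Kaufmann (2016). Optimal best arm identification with fixed confidence. *COLT*.
- T. Graves, T. L. Lai (1997). Asymptotically efficient adaptive choice of control laws in controlled Markov chains. *SIAM Journal on Control and Optimization*.
- M. Grötschel, L. Lovász, A. Schrijver (1988). *Geometric Algorithms and Combinatorial Optimization*. Springer.
- V. Guruswami, C. Umans, S. Vadhan (2009). Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes. *Journal of the ACM*.
- R. Hassin (1992). Approximation schemes for the restricted shortest path problem. *Mathematics of Operations Research*.
- M. Jourdan, M. Mutný, J. Kirschner, A. Krause (2021). Efficient pure exploration for combinatorial bandits with semi-bandit feedback. *ALT*.
- J. Katz-Samuels, L. Jain, Z. Karnin, K. Jamieson (2020). An empirical process approach to the union bound: practical algorithms for combinatorial and linear bandits. *NeurIPS*.
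- E. Kaufmann, O. Cappé, A. Garivier (2016). On the complexity of best-arm identification in multi-armed bandit models. *JMLR*.
- J. Kim, M. Vojnović, M. Oh (2025). Oracle-efficient combinatorial semi-bandits. *NeurIPS*.
- B. Kveton, Z. Wen, A. Ashkan, C. Szepesvári (2015). Tight regret bounds for stochastic combinatorial semi-bandits. *AISTATS*.
- K. Mulmuley, U. Vazirani, V. Vazirani (1987). Matching is as easy as matrix inversion. *Combinatorica*.
- F. Parvaresh, A. Vardy (2005). Correcting errors beyond the Guruswami–Sudan radius in polynomial time. *FOCS*.
- R. Ravi, M. Goemans (1996). The constrained minimum spanning tree problem. *SWAT*.
- A. Schrijver (2003). *Combinatorial Optimization: Polyhedra and Efficiency*. Springer.
- V. Shoup (1990). New algorithms for finding irreducible polynomials over finite fields. *Mathematics of Computation*.
- M. S. Talebi, A. Proutière (2016). An optimal algorithm for stochastic matroid bandit optimization. *AAMAS*.
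- R.-C. Tzeng, P.-A. Wang, A. Proutière, C.-J. Lu (2023). Closing the computational-statistical gap in best arm identification for combinatorial semi-bandits. *NeurIPS*.
- A. Wagenmaker, J. Katz-Samuels, K. Jamieson (2021). Experimental design for regret minimization in linear bandits. *AISTATS*.
- L. Xu, G. Ma, P. Weng, Z. Xia (2026). Exact regret frontiers and externality scheduling in centralized serial-dictatorship bandits. arXiv:2609.19963.

## Appendix A: Scope of the main results

| Result | Action sets | Access | Factor |
|---|---|---|---|
| Cor. 4.5(i), Thm. 5.1 | all | linear oracle, $d^{O(r)}$ calls | $O(\max\{1,\sqrt{m/r}\})$, attained |
| Cor. 4.5(ii), Thm. 5.1 | matroid intersections | independence oracles | $1$, attained |
| Thm. 5.3 | Example 5.2 | linear oracle, $d^{\Omega(r)}$ calls | $\Omega(\sqrt{m/r})$, necessary |
| Thm. 5.5 | explicit codes | full description | $m^{1/2-\eta}$, NP-hard |

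## Appendix B: Separation and marginal schedules

### B.1 Proof of Proposition 4.3

We use two facts from Schrijver (2003, Chapters 39 and 41).

- **Brualdi's exchange theorem.** For bases $B^\star,B$ of a matroid, there is a bijection $\phi:B^\star\setminus B\to B\setminus B^\star$ such that every $B^\star-u+\phi(u)$ is a base.
- **Edmonds' intersection theorem.** The intersection of two base polytopes is the convex hull of the common bases.

Compute a common base $B^\star$ with $B^\star\cap[d]=x^\star$, and extend $a$ and $g$ by zero to $V$. Build the exchange graph on $V$. For $u\in B^\star$ and $v\notin B^\star$, it has an arc $u\to v$ if $B^\star-u+v$ is a base of $M_1$, and an arc $v\to u$ if that set is a base of $M_2$.

*Step 1: closed walks lie in the cone.* Take a closed walk with $2\ell$ arcs and visit counts $y\in\mathbb Z_+^V$. Let $p$ have coordinates $1-y_u/\ell$ on $B^\star$ and $y_v/\ell$ elsewhere. Then $p$ is the average of the $\ell$ bases of $M_1$ given by the arcs leaving $B^\star$. It is also the average of the $\ell$ bases of $M_2$ given by the arcs entering $B^\star$.

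By Edmonds' theorem, $p=\sum_B\mu_B\mathbf 1_B$ is a convex combination of common bases. Hence $y=\ell\sum_B\mu_B\mathbf 1_{B\triangle B^\star}$. The restriction of $y$ to $[d]$ therefore lies in $\mathcal K\cap\mathbb Z^d$. In particular, $g\cdot y\ge0$.

*Step 2: the search.* Put $N=|V|$. For each $v$ with $a_v>0$, delete the nodes with $a_u>a_v$. Round the remaining $a_u$ down to multiples of $\varepsilon a_v/N$. A walk of length at most $N$ then has at most $N^2/\varepsilon+1$ possible rounded weights.

Run a dynamic program over length, rounded weight and current node. For each length at most $N$ and each rounded weight, it finds a closed walk through $v$ of minimum $g$-weight, if one exists. If any walk found has $a\cdot y>(g\cdot y)^2$, return its restriction to $[d]$.

*Step 3: the declaration.* Suppose that nothing is returned. Let $\Gamma$ be a simple cycle with $a(\Gamma)>0$, and let $v$ be its heaviest node. The search found a walk $y$ with the same length and rounded weight as $\Gamma$, and with $0\le g\cdot y\le g(\Gamma)$. Rounding loses at most $\varepsilon a_v\le\varepsilon a(\Gamma)$, so

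$$
(1-\varepsilon)a(\Gamma)\le a\cdot y\le(g\cdot y)^2\le g(\Gamma)^2 .
$$

The outer inequality is trivial when $a(\Gamma)=0$.

Now let $x=B\cap[d]$ for a common base $B$. Brualdi's theorem, applied to both matroids, partitions $B\triangle B^\star$ into simple cycles $\Gamma_j$. Since every $g(\Gamma_j)\ge0$,

$$
(1-\varepsilon)a(S_x)\le\sum_jg(\Gamma_j)^2\le\Big(\sum_jg(\Gamma_j)\Big)^2=\Delta_x^2.\qquad\square
$$

### B.2 Proof of Theorem 4.4

We use two results of Grötschel et al. (1988, Theorem 3.2.1 and Chapter 6).

- **Linear programming.** A rational linear program with an exact separation routine can be solved in polynomial time, together with a basic optimal solution of its dual.
- **Central cuts.** Let $K$ be a closed convex set in a known ball. Suppose each rational query is either accepted or answered with a halfspace that contains $K$ and has the query on its boundary. In time polynomial in the dimension, the encoding lengths and $\log(1/v)$, the ellipsoid method reaches an accepted point or certifies $\operatorname{vol}K\le v$.

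If $I=\emptyset$, return the empty schedule. Assume $I\neq\emptyset$.

*Pricing marginals.* For $z\in\mathbb R_+^I$, define

$$
F(z)=\min\Big\{\sum_x\alpha_x\kappa_x:\ \alpha\ge0,\ z_i(\alpha)\ge z_i\ \forall i\in I\Big\}
=\max\{p\cdot z:\ p\ge0,\ p(x\cap I)\le\kappa_x\ \forall x\}.
$$

One oracle call separates the dual. For regret it maximizes $p(x\cap I)+\theta(x)$, and for identification it maximizes $p(x\cap I)$. We can therefore compute $F(z)$, optimal prices $p$, and an optimal schedule with at most $|I|$ actions. In the regret program, we discard any mass on $x^\star$. The function $F$ is convex, monotone and positively homogeneous.

*Bounds.* Let $\mathrm{OPT}$ be the value of (1), and let $z^*$ be the marginals on $I$ of an optimal schedule. Put $\underline\kappa=\min\{1,\Delta_{\min}\}$ and $\bar\kappa=\max\{1,\Delta_{\max}\}$.

Every $i\in I$ occurs in some constraint, so $z_i^*\ge\underline z:=2/\Delta_{\max}^2$. Placing mass $4m/\Delta_{\min}^2$ on each covering action is feasible. Hence

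$$
\underline\kappa\,\underline z\le\mathrm{OPT}\le\frac{4md\,\bar\kappa}{\Delta_{\min}^2},
\qquad
z_i^*\le\frac{\mathrm{OPT}}{\underline\kappa}\le\bar z:=\frac{4md\,\bar\kappa}{\underline\kappa\,\Delta_{\min}^2}. \tag{3}
$$

These bounds are computable and have polynomial bit length.

*Search.* Put $\varepsilon'=\varepsilon/3$. For a budget $B$, let $K_B$ consist of the $z\in[\underline z,2\bar z]^I$ that satisfy (2) and $F(z)\le B$. Answer a query $z$ as follows.

1. If $z$ is outside the box, cut with a violated bound.
2. Otherwise, if $F(z)>B$, cut with the optimal prices.
3. Otherwise, call the separator with $a_i=2/z_i$. If it returns $y$, cut with the gradient of the convex function $z'\mapsto\sum_{i\in I}2y_i/z_i'$. This is valid because the function exceeds $(g\cdot y)^2$ at $z$ and, by Lemma 4.1, is at most $(g\cdot y)^2$ on $K_B$.
4. Otherwise, accept.

If $B\ge(1+\varepsilon')\mathrm{OPT}$, then $K_B$ contains the box between $z^*$ and $(1+\varepsilon')z^*$. That box has volume at least $(\varepsilon'\underline z)^{|I|}$. Running the method with half this volume as its threshold must therefore produce an accepted point.

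Try budgets in increasing order, on a geometric grid of ratio $1+\varepsilon'$ starting from the lower bound in (3). After polynomially many budgets, we obtain an accepted $z$ with $F(z)\le(1+\varepsilon')^2\mathrm{OPT}\le(1+\varepsilon)\mathrm{OPT}$. By the separator's declaration, $\rho z$ satisfies (2). Return the schedule attaining $F(\rho z)=\rho F(z)$. $\square$

## Appendix C: Proof of Theorem 5.1

### C.1 The policy

Set

$$
\varepsilon_k=1/\lfloor k^{1/12}\rfloor,\qquad w_k=2k(1+8\varepsilon_k),\qquad W_k=\{j\in\mathbb N:\sqrt k\le j\le k\},\qquad k_0=20^{12}+d .
$$

Then $k^{-1/12}\le\varepsilon_k\le2k^{-1/12}$ and $w_k\le18k$. The counts $N_i$ and empirical means $\bar\theta$ use only the samples from steps 1 and 3 below. We view these samples as successive entries of a fixed i.i.d. sequence for each item.

Epoch $k=1,2,\dots$ has five steps.

1. **Repair.** Play each covering action once.
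2. **Solve.** Round $\bar\theta$ coordinatewise to multiples of $1/k$, obtaining $\theta^k$. If $\|\theta^k\|_\infty\le k$ and $\gamma(\theta^k)\ge6m\varepsilon_k$, compute its optimal action $x^k$ and run the solver with accuracy $1/k$ to obtain $\alpha^k$. The epoch is *active* if both conditions hold and $\sum_x\alpha_x^k\le k$.
3. **Explore.** If the epoch is active, play each $x$ exactly $\lceil w_k\alpha_x^k\rceil$ times. Then replay $x^k$ for $\lceil kw_k\rceil$ rounds.
4. **Certify.** The certificate passes if $k\ge k_0$ and every $j\in W_k$ was active, with $x^j=x^k$ and $\|\theta^j-\bar\theta\|_\infty\le3\varepsilon_k^2$.
5. **Exploit.** For $B_k=\lceil e^{k^2}\rceil$ rounds, play $x^k$ if the certificate passed. Otherwise run the fallback of Lemma C.1.

Steps 1 and 3 take at most $36k^2+2d+1$ rounds in epoch $k$. After step 1, every count is at least $k$.

**Lemma C.1 (Fallback).** *For every $\theta\in\mathbb R^d$, a block of $B_k$ rounds can be played with $O(dk^2)$ oracle calls and expected regret at most $\operatorname{poly}(H)k^2$.*

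*Proof.* Use fresh samples, and begin by playing each covering action once. Put $\beta=\log(2dB_k^2)$. Let $n_i$ be the largest power of two not exceeding the current count of item $i$, and put $\varrho_i=\sqrt{2\beta/n_i}$.

Choose a rational index $U_i$ that exceeds the mean of the first $n_i$ samples by an amount in $[\varrho_i,2\varrho_i]$. Play a maximizer of $U(x)$, updating it only when some $n_i$ changes. This takes $O(d\log B_k)$ calls.

With probability at least $1-1/B_k$, we have $\theta_i\le U_i\le\theta_i+3\varrho_i$ throughout the block. On this event, a suboptimal action $x$ is selected only if $\Delta_{\min}\le3\sum_{i\in x}\varrho_i$. It then contains an item with count below $36m^2\beta/\Delta_{\min}^2$, and playing it increases that count. So at most $d+36dm^2\beta/\Delta_{\min}^2$ rounds are suboptimal. The complementary event contributes at most $\Delta_{\max}\le2H^2$. $\square$

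### C.2 Certified exploitation

**Lemma C.2.** *For every $\theta\in\mathbb R^d$, the probability that epoch $k$ certifies a suboptimal action is at most $k^{-2}e^{-k^2}$.*

*Proof.* We may assume $k\ge k_0$. Write $\varepsilon=\varepsilon_k\le1/20$. Suppose that $\hat x=x^k$ is certified and suboptimal, and let $x$ be optimal. Put $D=x\triangle\hat x$ and $u=\bar\theta-\theta$.

For $j\in W_k$, let $\Delta^j=\theta^j(\hat x)-\theta^j(x)$. Activity gives $\Delta^j\ge6m\varepsilon$, and the certificate gives

$$
\sum_{i\in D}|u_i|\ge\bar\theta(\hat x)-\bar\theta(x)\ge\Delta^j-6m\varepsilon^2\ge(1-\varepsilon)\Delta^j .
$$

Put $v_i^j=z_i(\alpha^j)+j\mathbf 1\{i\in\hat x\}$. The schedule $\alpha^j$ is feasible for $\theta^j$, and $m/j\le m\varepsilon^6\le\varepsilon(\Delta^j)^2/2$. Hence

$$
\sum_{i\in D}\frac1{v_i^j}\le\frac{(\Delta^j)^2}2+\frac mj\le(1+\varepsilon)\frac{(\Delta^j)^2}{2}.
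$$

By Cauchy–Schwarz,

$$
\frac12\sum_iv_i^ju_i^2\ge\frac{(1-\varepsilon)^2}{1+\varepsilon}\ge1-3\varepsilon .
$$

Next, $N_i\ge\sum_{j\in W_k}w_jv_i^j$, and

$$
\sum_{j\in W_k}w_j\ge(1+8\varepsilon)(k^2-\sqrt k)\ge(1+8\varepsilon)(1-\varepsilon)k^2 .
$$

Therefore $Z=\frac12\sum_iN_iu_i^2$ satisfies

$$
(1-\varepsilon)Z\ge(1-5\varepsilon)(1+8\varepsilon)k^2\ge(1+\varepsilon)k^2 .
$$

All counts lie in $[1,40k^3]$. For each fixed count vector, the corresponding statistic $2Z$ has a $\chi_d^2$ distribution, so $\mathbb Ee^{(1-\varepsilon)Z}=\varepsilon^{-d/2}$. Markov's inequality and a union over count vectors bound the probability by

$$
(40k^3)^d\,\varepsilon^{-d/2}\,e^{-(1+\varepsilon)k^2}.
$$

Since $k\ge k_0$, we have $\log\big(k^2(40k^3)^d\varepsilon^{-d/2}\big)\le4k\log k\le k^{23/12}\le\varepsilon k^2$. The claim follows. $\square$

### C.3 Regular epochs

Fix $\theta\in\Theta$. Let $G_j$ be the event that, for every item and every count at least $j$, the sample mean errs by at most $j^{-1/3}$. The exponential-martingale maximal inequality gives

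$$
\mathbb P(G_j^c)\le2d\,e^{-j^{1/3}/2}. \tag{4}
$$

**Lemma C.3.** *There is $j_0=\operatorname{poly}(H)$ such that, for $j\ge j_0$ and on $G_j$, epoch $j$ is active, $x^j=x^\star$, and the true cost of $\alpha^j$ is at most $\rho\,\mathrm{OPT}+\operatorname{poly}(H)j^{-1/3}$. For $k\ge k_1:=\max\{k_0,j_0^2\}$, the certificate fails with probability at most $2dk\,e^{-k^{1/6}/2}$.*

*Proof.* On $G_j$ we have $\|\theta^j-\theta\|_\infty\le2j^{-1/3}$. Thus every gap relative to $x^\star$ changes by a factor in $[1-\nu,1+\nu]$, where $\nu=4H^2j^{-1/3}$. For $j\ge\operatorname{poly}(H)$, we have $\nu\le1/2$ and both conditions of step 2 hold. In particular, $x^j=x^\star$.

An optimal schedule for $\theta$, multiplied by $(1-\nu)^{-2}$, is feasible for $\theta^j$. Transferring costs from $\theta$ to $\theta^j$ and back bounds the true cost of $\alpha^j$ by

$$
\rho\,(1+1/j)(1+\nu)(1-\nu)^{-3}\,\mathrm{OPT}.
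$$

By (3), $\mathrm{OPT}\le\operatorname{poly}(H)$, which gives the cost bound. The mass of $\alpha^j$ is at most its cost divided by $\underline\kappa$. It is therefore at most $j$ once $j\ge\operatorname{poly}(H)$.

For $k\ge k_1$, on $\bigcap_{j\in W_k}G_j$ we have

$$
\|\theta^j-\bar\theta\|_\infty\le2j^{-1/3}+k^{-1/3}\le3\varepsilon_k^2\qquad(j\in W_k).
$$

So the certificate passes. A union bound using (4) finishes the proof. $\square$

### C.4 Accounting

*Regret.* At most $K\le1+\sqrt{\log T}$ epochs begin by round $T$. Gaps are nonnegative, so it suffices to bound the regret of $K$ complete epochs.

On $G_j$ with $j\ge j_0$, replay has zero regret. By Lemma C.3, steps 1 and 3 then cost at most

$$
w_j\big(\rho C(\theta)+\operatorname{poly}(H)j^{-1/3}\big)+2d\Delta_{\max}\le2j\rho C(\theta)+\operatorname{poly}(H)j^{11/12}.
$$

The other contributions each total $\operatorname{poly}(H)$ in expectation:

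- steps 1 and 3 with $j<j_0$ or outside $G_j$, by the bound on their length and (4);
- wrongly certified blocks, by Lemma C.2;
- fallback blocks, by Lemmas C.1 and C.3.

Summing gives $R(T;\theta)\le\rho C(\theta)K(K+1)+\operatorname{poly}(H)K^{23/12}$, which is the stated bound.

For arbitrary $\theta$, including ties, Lemmas C.1 and C.2 bound the expected regret of epoch $k$ by $\operatorname{poly}(H)k^2$. The total is $O((\log T)^{3/2})$, so the policy is uniformly good. Epoch $k$ makes at most one solver call, on an input of length $O(d\log(k+1))$, and $O(dk^2)$ further oracle calls. This proves (i).

*Identification.* Use the identification program, and omit the replay and step 5. Stop and output $x^k$ at the first $k\ge\sqrt{\log(1/\delta)}$ whose certificate passes.

Lemma C.2 holds with $v_i^j=z_i(\alpha^j)$, because (1) now constrains all of $D$. The error probability is thus at most $\delta\sum_{k\ge k_0}k^{-2}\le\delta$.

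Put $K=k_1+\lceil\sqrt{\log(1/\delta)}\rceil$. The accounting above bounds the expected length of the first $K$ epochs by

$$
\rho\,C^{\rm id}(\theta)K(K+1)+\operatorname{poly}(H)K^{23/12}.
$$

An epoch $k>K$ is reached only if certificate $k-1$ fails. By Lemma C.3, such epochs add $\operatorname{poly}(H)$ expected rounds and calls. This proves (ii). $\square$

## Appendix D: Lower bounds

### D.1 Geometry of the planted family

For a query $c$, let $M(c)$ be the $m$ items of $[n]$ with the largest weights, breaking ties by index. Say that $c$ *exposes* an $s$-set $S$ if $|S\cap M(c)|>r$.

**Lemma D.1.** *In Example 5.2, the following hold.*

*(a) If $c$ does not expose $S$, then $c(S)\le\max_{x\in\mathcal X_0}c(x)$.*

*(b) A fixed query exposes a uniformly random $s$-set with probability at most $n^{-(r+1)/2}$.*

*(c) On $\mathcal X_0$, we have $C(\theta)\le3n/L$ and $C^{\rm id}(\theta)\le8n/L^2$.*

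*(d) If $\mathcal P$ contains a partition of $[n]$, then $C(\theta)\ge n/2$ on $\mathcal X_{\mathcal P}$.*

*(e) On $(\mathcal X_S,\lambda^S)$, the action $S$ is optimal and every other action has gap at least one.*

*Proof.* (a) Let $M=M(c)$, and let $J$ be its $r$ heaviest items. Subtract the smallest weight in $M$ from all weights on $[n]$, and call the result $c'$. Then $c'\ge0$ on $M$ and $c'\le0$ outside $M$. Hence

$$
c'(S)\le c'(S\cap M)\le c'(J)\le c'(M).
$$

Choose $\mu\in(0,1)$ with $s=(1-\mu)r+\mu m$. Then $c'(S)\le(1-\mu)c'(J)+\mu c'(M)$. Undoing the shift adds the same amount to both sides. Since $J$ and $M$ belong to $\mathcal X_0$, the claim follows.

(b) The probability is at most $\binom s{r+1}(m/n)^{r+1}\le(m^2/n)^{r+1}\le n^{-(r+1)/2}$.

(c) The optimal action is $\{0\}$, and an action $A\subseteq[n]$ has gap $1+|A|/s$. Partition $[n]$ into $m$-sets and give each mass $2r$. The regret constraints become $1\le(1+1/L)^2$ and $L^2\le(1+L)^2$, which hold. The cost is $2n(1+L)/L^2\le3n/L$.

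For identification, give each block mass $4r$ and give $\{0\}$ mass $4$. The left side of (1) is $\frac12+|A|/(2r)$, which is at most $\Delta_A^2$ for both sizes. The total mass is $4+4n/L^2\le8n/L^2$.

(d) A planted set $S$ has gap $2$, so feasibility requires $\sum_{i\in S}1/z_i\le2$. By Cauchy–Schwarz, $z(S)\ge s^2/2$. Summing over the partition gives $z([n])\ge ns/2$. Every action $A\subseteq[n]$ costs at least $|A|/s$, so the total cost is at least $n/2$.

(e) The action $S$ has value $2$, and $\{0\}$ has value $1$. An $r$-set has value at most $2/L\le1$. An $m$-set has value at most $2-(m-s)/s=3-L\le1$. $\square$

### D.2 Proof of Theorem 5.3

Fix a deterministic oracle $O_0$ for $\mathcal X_0$. By Lemma D.1(a), there is a valid oracle $O_{\mathcal P}$ for $\mathcal X_{\mathcal P}$ that agrees with $O_0$ on every query exposing no member of $\mathcal P$. Runs with the two oracles, using the same rewards and internal randomness, coincide until such an exposure.

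*(i)* Let $\mathcal P$ be a uniformly random partition of $[n]$ into $s$-sets. The queries in the run with $O_0$ are independent of $\mathcal P$. By Lemma D.1(b), at most $\frac14n^{(r-1)/2}$ queries expose some block with probability at most $1/4$.

By parts (c) and (d), a correct output is below $n/2$ on $\mathcal X_0$ and at least $n/2$ on $\mathcal X_{\mathcal P}$. Correctness would force the two runs to differ with probability at least $1/3$, a contradiction.

*A change of measure for (ii) and (iii).* All probabilities below refer to the run with $O_0$, and $N_i$ now counts all observations of item $i$. For an event $E$ determined at a stopping time, Kaufmann et al. (2016, Lemma 1) gives

$$
\sum_i\mathbb E_\theta[N_i]\frac{(\theta_i-\lambda_i)^2}2\ge\operatorname{kl}\big(\mathbb P_\theta(E),\mathbb P_\lambda(E)\big)\ge\mathbb P_\theta(E)\log\frac1{\mathbb P_\lambda(E)}-\log2 .
$$

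Suppose events $E_S$ satisfy $\mathbb P_{\lambda^S}(E_S)\le\xi$ for all $S$, and the average of $\mathbb P_\theta(E_S)$ over $S$ is at least $\pi$. Each mean in $S$ moves by $3/s$, and each item lies in a random $S$ with probability $s/n$. Averaging the inequality over $S$ gives

$$
\sum_{i\in[n]}\mathbb E_\theta[N_i]\ge\frac{2ns}9\Big(\pi\log\frac1\xi-\log2\Big). \tag{5}
$$

*(ii)* Let $E_S$ be the event that no query in the first $T$ rounds exposes $S$. By Lemma D.1(b) and the bound on expected calls, we may take $\pi=1/2$.

On $E_S$, the run with $O_{\{S\}}$ coincides with the run with $O_0$. The latter plays only members of $\mathcal X_0$, so $S$ is never played. By Lemma D.1(e), the regret on $(\mathcal X_S,\lambda^S)$ is at least $T\,\mathbb P_{\lambda^S}(E_S)$. We may therefore take $\xi=T^{-1/2}$.

On $(\mathcal X_0,\theta)$, each action $A\subseteq[n]$ has gap at least $|A|/s$. Hence (5) gives

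$$
R(T;\theta)\ge\frac{2n}9\Big(\frac14\log T-\log2\Big)\ge\frac n{36}\log T .
$$

Lemma D.1(c) gives the comparison with $C(\theta)$.

*(iii)* Let $E_S$ be the event that the algorithm stops and outputs $\{0\}$ without exposing $S$. We may take $\pi=1/2-\delta\ge7/16$. Correctness on $(\mathcal X_S,\lambda^S)$ and the coupling allow $\xi=\delta$.

Each round observes at most $m$ items of $[n]$, and $\log2\le\frac14\log(1/\delta)$. Hence

$$
\mathbb E\tau\ge\frac{2n}{9L}\cdot\frac3{16}\log\frac1\delta=\frac n{24L}\log\frac1\delta .
$$

Lemma D.1(c) gives the comparison with $C^{\rm id}(\theta)$. $\square$

**Remark D.2 (Actions of equal size).** Give each item a twin of mean zero, which an action contains exactly when it omits the original. All actions now have $n+1$ elements, so none contains another. A query to the new family is a query to the old one, with each weight reduced by that of its twin.

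The bound $\mathbb E\tau\ge\frac n{24L}\log(1/\delta)$ is unchanged, since its proof counts only the original items. Doubling the masses in Lemma D.1(c) is feasible for the new identification program, so $C^{\rm id}(\theta)\le16n/L^2$. For fixed $r$ and $n=m^4$, the gap remains $\Omega(d^{1/8})$.

### D.3 Proof of Corollary 5.4

Suppose $\rho(m)\ge c\sqrt m$ for some $c>0$, and take $r=\lceil8/c^2\rceil$. Then $\lceil\sqrt{2m/r}\,\rceil\le\rho(m)$. Corollary 4.5(i) and Theorem 5.1 give the required learners.

Conversely, let a policy satisfy Definition 3.1 with $P$ and $b$, where we may assume that $P$ is increasing. Choose integers $A,A'\ge1$, depending only on $P$ and $b$, such that for all large $n$ the horizon $T=\lceil e^{n^A}\rceil$ satisfies

$$
P(2n)(\log T)^b\le\log T,\qquad P(2n+\log T)\le n^{A'} .
$$

Fix $r=2A'+1$. For large $m$, use Example 5.2 with $L=\lfloor\sqrt{m/r}\rfloor$ and $n=(rL^2)^4$. Its actions have size at most $m$. Both $(\mathcal X_0,\theta)$ and every $(\mathcal X_S,\lambda^S)$ have $H\le2n$. The expected number of calls is therefore at most $n^{A'}\le Q$.

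If $\rho(m)\le L$, then (3) bounds the regret on every $(\mathcal X_S,\lambda^S)$ by $\operatorname{poly}(n)\log T\le\sqrt T$. Theorem 5.3(ii) and Lemma D.1(c) then give

$$
\frac n{36}\le\frac{3n\rho(m)}L+1 .
$$

Thus $\rho(m)\ge L/216$ for all large $m$, whether or not $\rho(m)\le L$.

For identification, take $\delta=1/T$. Theorem 5.3(iii) gives $n/(24L)\le8n\rho(m)/L^2+1$, so $\rho(m)\ge L/384$ for large $m$.

In both cases $r$ is fixed and $L\ge\frac12\sqrt{m/r}$. Since $\rho\ge1$ for the remaining finitely many $m$, the infimum is positive. $\square$

### D.4 Proof of Theorem 5.5

Fix an integer $t\ge1$ with $t/(2t+3)>1/2-\eta$, and put $D=2t+4$. Given a CNF formula $\varphi$ with $v$ variables, let $h$ be the least power of two that is at least $\max\{v,D,h_0\}$, where $h_0$ is a large constant. Use Example 5.2 with

$$
r=h^3,\qquad L=h^t,\qquad s=h^{t+3},\qquad m=h^{2t+3},\qquad n=s^{D+1}.
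$$

Identify $[n]$ with $\mathbb F\times\mathbb F^D$, where $\mathbb F$ is the field with $s$ elements. Construct an irreducible polynomial $E\in\mathbb F[Y]$ of degree $h$. In characteristic two, this construction and root finding over extension fields take deterministic polynomial time (Shoup, 1990; Berlekamp, 1970).

*The planted sets.* For an assignment $\sigma\in\{0,1\}^v$, put $f_\sigma=\sum_{i=1}^v\sigma_iY^{i-1}$. For $0\le j<D$, put $f_{\sigma,j}=f_\sigma^{h^j}\bmod E$. For a shift $u\in\mathbb F^D$, define

$$
S_{\sigma,u}=\big\{\big(y,\ (f_{\sigma,j}(y)+u_j)_{0\le j<D}\big):y\in\mathbb F\big\}.
$$

For fixed $\sigma$, these $s$-sets partition $[n]$. Let $\mathcal P$ contain $S_{\sigma,u}$ for every satisfying assignment $\sigma$ and every $u$. The formula is the description of $\mathcal X_{\mathcal P}$.

*Linear maximization.* Sorting maximizes $c$ over $\mathcal X_0$. By Lemma D.1(a), it remains to list the planted sets that $c$ exposes. We treat each of the $s^D$ shifts $u$ separately.

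Since $h^D>m$, linear algebra gives a nonzero polynomial $\Phi\in\mathbb F[Z_0,\dots,Z_{D-1}]$, of degree less than $h$ in each variable, such that $\Phi(p-u)=0$ for all $(y,p)\in M(c)$.

Suppose that $c$ exposes $S_{\sigma,u}$. The polynomial $\Phi(f_{\sigma,0}(Y),\dots,f_{\sigma,D-1}(Y))$ then has more than $r$ distinct roots. Its degree is at most $Dh^2\le r$, so it is zero. Reducing modulo $E$ shows that $f_\sigma$ is a root, in the field $\mathbb F[Y]/(E)$, of

$$
\Phi\big(Z,Z^h,\dots,Z^{h^{D-1}}\big).
$$

This univariate polynomial has degree less than $h^D$. It is nonzero, because distinct monomials of $\Phi$ receive distinct exponents by uniqueness of base-$h$ expansions.

Find its roots, keep those that encode satisfying assignments, and compare the corresponding sets with the best action of $\mathcal X_0$. Since $t$ is fixed, the whole procedure takes polynomial time.

*The gap.* If $\varphi$ is unsatisfiable, then $\mathcal X_{\mathcal P}=\mathcal X_0$ and $C(\theta)\le3n/L$. If it is satisfiable, then $\mathcal P$ contains a partition and $C(\theta)\ge n/2$. The ratio of these bounds is

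$$
L/6=m^{t/(2t+3)}/6,
$$

which exceeds $m^{1/2-\eta}$ when $h_0$ is large enough. An approximation within that factor therefore decides satisfiability. $\square$
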